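# Hypercontractivity of stochastic Hamiltonian systems: an exact criterion, the optimal rate, and strongly anharmonic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved that a stochastic Hamiltonian system with Lipschitz force is hypercontractive if synchronously coupled solutions contract. We replace this hypothesis, in finite and infinite dimension, by a necessary and sufficient one: the noise-free flow must shrink large initial data by a fixed factor. Hypercontractivity is then equivalent to exponential entropy decay, and we identify the exact rate of both. We also treat superlinear forces. In particular, we prove hypercontractivity and exponential entropy decay for strongly anharmonic oscillator networks with heat baths at arbitrary temperatures.

## 1. Results

Let $P_t$ be a Markov semigroup with invariant probability measure $\mu$. All $L^p$ norms refer to $\mu$. The semigroup is *hypercontractive* if $\|P_t\|_{2\to4}=1$ for some $t$. Put
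$$Q(t)=\sup\{q\ge2:\|P_t\|_{2\to q}\le1\},\qquad \eta(t)=\sup_{0<\mathrm{Ent}(\nu|\mu)<\infty}\frac{\mathrm{Ent}(\nu P_t|\mu)}{\mathrm{Ent}(\nu|\mu)},$$
and define the rates
$$\Lambda_{\rm hyp}=\lim_{t\to\infty}\frac{\log Q(t)}t,\quad \Lambda_{\rm ent}=-\lim_{t\to\infty}\frac{\log\eta(t)}t,\quad \lambda_2=-\lim_{t\to\infty}\frac{\log\|P_t-\mu\|_{2\to2}}t .$$
These limits exist in $[0,\infty]$ by Fekete's lemma (see Lemma 5). The letters $c,C$ denote positive constants that may change from line to line.

### 1.1 Previously known results

- Wang [W, Theorem 2.1] derives hypercontractivity from a Harnack inequality, Gaussian concentration and an almost surely contracting coupling. He applies this to Hamiltonian systems with Lipschitz force under global two-point dissipativity conditions [W, Theorems 3.1 and 4.1].
- Huang, Kopfer, Monmarché and Ren [HKMR], building on [HKR], prove hypercontractivity and entropy decay for kinetic equations on $\mathbb R^{2d}$ under *partial dissipativity*, where the two-point condition is imposed only at large distances. Monmarché and S. Wang [MW] give sufficient conditions for log-Sobolev inequalities out of equilibrium.
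- In equilibrium, with noise on every velocity, Li and Lu prove quantitative hypercontractivity for convex potentials [LL1] and entropy decay for a class of semiconvex potentials [LL2].
- For boundary-driven chains out of equilibrium, Menegaki [M] and Lu [L] prove entropy decay and log-Sobolev inequalities for *weakly* anharmonic potentials. The Hessian must be uniformly close to that of a harmonic chain.
- For strongly anharmonic networks, Cuneo, Eckmann, Hairer and Rey-Bellet [CEHR] prove exponential convergence in weighted total variation. This does not by itself give hypercontractivity or entropy contraction.

### 1.2 Lipschitz forces: an exact criterion and the optimal rate

Let $\mathbb X,\mathbb U$ be separable Hilbert spaces. Consider mild solutions of
$$dZ_t=\big(\mathcal AZ_t+\Sigma F(Z_t)\big)dt+\Sigma\,dW_t.\tag{1}$$
Here $\mathcal A$ generates a $C_0$-semigroup $S(t)$ on $\mathbb X$, the operator $\Sigma:\mathbb U\to\mathbb X$ is bounded, $F:\mathbb X\to\mathbb U$ is Lipschitz, and $W$ is a cylindrical Brownian motion on $\mathbb U$. Assume:

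**(K1)** $\int_0^1\|S(t)\Sigma\|_{HS}^2\,dt<\infty$.

**(K2)** There are $t_0,C>0$ such that each $z\in\mathbb X$ admits a control $u\in L^2(0,t_0;\mathbb U)$ with $\|u\|_{L^2}\le C|z|$ and $S(t_0)z+\int_0^{t_0}S(t_0-s)\Sigma u_s\,ds=0$.

Both of Wang's models have this form, with $\Sigma u=(0,\sigma u)$ and $F=\sigma^{-1}Z$ in his notation. In finite dimension, (K2) follows from his Kalman condition (A1). In infinite dimension, (K1) follows from his (B1). The control in (K2) is the one he constructs under (B1)–(B3) to prove the Harnack inequality in [W, §4]. We do **not** assume his contraction hypotheses (A3) or $\lambda_1>\lambda'$.

Let $\varphi_t$ be the flow of (1) without noise, and set
$$a(t)=\limsup_{|z|\to\infty}\frac{|\varphi_t(z)|}{|z|},\qquad \lambda_\infty=-\lim_{t\to\infty}\frac{\log a(t)}t.$$
The function $a$ is locally bounded and submultiplicative. So the limit exists, and it is positive exactly when $a(t)<1$ for some $t$.

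**Theorem 1.** Under (K1) and (K2), the following are equivalent.

1. $P_t$ has an invariant probability measure and is hypercontractive.
2. $P_t$ has an invariant probability measure, and $\eta(t)<1$ for some $t$.
3. $a(t)<1$ for some $t$.

In that case $\mu$ is unique, $\mu(e^{\varepsilon|z|^2})<\infty$ for some $\varepsilon>0$, and
$$\boxed{\ \Lambda_{\rm hyp}=\Lambda_{\rm ent}=2\min\{\lambda_2,\lambda_\infty\}>0.\ }\tag{2}$$
Moreover, with $|\nabla f|$ denoting the local Lipschitz constant,
$$\mathrm{Ent}_\mu(f^2)\le C\mu(|\nabla f|^2)\quad\text{for all bounded Lipschitz }f.\tag{3}$$

Section 3.4 gives examples that are not partially dissipative, and an example with $\lambda_\infty<\lambda_2$.

### 1.3 Superlinear forces

On $\mathbb R^{2N}$ write $z=(q,p)$ and $H=|p|^2/2+U(q)$. Consider
$$dq_i=p_i\,dt,\qquad dp_i=-\partial_iU(q)\,dt-\gamma_ip_i\,dt+\sqrt{2\gamma_iT_i}\,dW_i.\tag{4}$$
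Here $\gamma_i,T_i>0$ for $i$ in a nonempty set $I$, and $\gamma_i=0$ otherwise. Let $T_{\min},T_{\max}$ be the extreme values of $T_i$ over $I$. When the temperatures differ, the invariant measure is in general not explicit.

Let $X_0$ be the drift vector field and $X_i=\sqrt{2\gamma_iT_i}\,\partial_{p_i}$ for $i\in I$. Let $\mathfrak L$ be the smallest vector space that contains the $X_i$, $i\in I$, and is stable under brackets with them and with $X_0$. Let $\mathcal P$ be the ring of smooth functions whose derivatives of every order grow at most polynomially. Assume:

**(U1)** $0\le U\in\mathcal P$, $U\ge c|q|^2-C$, and $|\nabla U|+|\nabla^2U|\le C(1+U)^\omega$ for some $\omega\in(0,1)$.

**(U2)** Every coordinate vector field is a finite sum $\sum f_jY_j$ with $f_j\in\mathcal P$ and $Y_j\in\mathfrak L$.

**(U3)** $P_{t_*}e^{\theta H}\le Ce^{\kappa\theta H}$ for some $t_*>0$, $\kappa\in(0,1)$ and $\theta\in(0,1/T_{\max})$.

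**Theorem 2.** Under (U1)–(U3), system (4) has a unique invariant probability measure $\mu$ and is hypercontractive. Consequently,
$$\mathrm{Ent}(\nu P_t|\mu)\le Ce^{-ct}\,\mathrm{Ent}(\nu|\mu)\quad\text{for all }\nu\text{ and all }t\ge0.$$
If $\nabla^2U$ is bounded, then (3) also holds.

A *network* has positions $q_v\in\mathbb R^n$ at the vertices of a finite connected graph, heat baths at some vertices, and potential
$$U(q)=\sum_vU_v(q_v)+\sum_{e=(v,w)}\Phi_e(q_w-q_v)$$
with smooth $U_v,\Phi_e\ge0$. We use the conditions of [CEHR], together with polynomial bounds.

**(N1)** Start from the set of bath vertices. Repeatedly add a vertex that is the only outside neighbour of some vertex in the current set. This procedure exhausts the graph.

**(N2)** There are $\ell_i\ge\ell_p\ge2$ such that, as $\lambda\to\infty$, the functions $\lambda^{-\ell_p}U_v(\lambda\,\cdot)$ and $\lambda^{-\ell_i}\Phi_e(\lambda\,\cdot)$ and their gradients converge uniformly on the unit sphere. The homogeneous limits are positive away from $0$ and have locally Lipschitz gradients. The limiting interaction forces are locally injective.

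**(N3)** For $|\alpha|\ge1$, $|\partial^\alpha U_v|\le C_\alpha(1+|x|)^{\ell_p-1}$ and $|\partial^\alpha\Phi_e|\le C_\alpha(1+|x|)^{\ell_i-1}$. Also, for some $k,M$,
$$\mathcal G_e(x):=\sum_{1\le|\alpha|\le k}\partial^\alpha\nabla\Phi_e(x)\otimes\partial^\alpha\nabla\Phi_e(x)\ \ge\ c(1+|x|)^{-M}\,\mathrm{Id}.$$

**Corollary 3.** Theorem 2 applies, for arbitrary positive bath frictions and temperatures, to:

- (a) every network satisfying (N1)–(N3);
- (b) every system with $I=\{1,\dots,N\}$ satisfying (U1) and $q\cdot\nabla U\ge cU-C$.

Part (a) covers every scalar chain with a bath at one or both ends whose potentials are polynomials of even degrees $\ell_i\ge\ell_p\ge2$ with positive leading coefficients. Pinned Fermi–Pasta–Ulam–Tsingou chains are examples. No convexity or smallness is required.

Our constants are not uniform in the number of particles. Thus we do not recover the size-uniform estimates that [HKMR], [L] and [LL1] obtain under their stronger hypotheses.

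### 1.4 The underlying criterion

Let $P_t$ be a Markov semigroup on a Polish space $E$ with invariant probability measure $\mu$. Let $V:E\to[1,\infty]$ be measurable; bounds involving $V(x)$ are vacuous where $V(x)=\infty$. Assume that for some $\varepsilon,t_0,K>0$ and $\alpha\in(0,1]$,
$$\mu(e^{\varepsilon V})<\infty,\qquad P_{t_0}(x,A)\le e^{KV(x)}\mu(A)^\alpha\quad\text{for all }x,A.\tag{S}$$
No relation between $\varepsilon$, $K$ and $\alpha$ is required.

**Theorem 4.** Assume (S).

(a) $P_t$ is hypercontractive if and only if both of the following hold:

- **(M)** $P_t(x,\cdot)\to\mu$ in total variation for $\mu$-a.e. $x$;
- **(L)** $P_{t_*}e^{\theta V}\le Ce^{\kappa\theta V}$ for some $t_*,\theta,C>0$ and $\kappa\in(0,1)$.

(b) Let $r>0$. Then $\liminf_{t\to\infty}e^{-rt}Q(t)>0$ if and only if there are $\theta,C>0$ such that, for all large $t$,
$$P_te^{\theta V}\le C\exp(Ce^{-rt}V)\qquad\text{and}\qquad\|P_t-\mu\|_{2\to2}^2\le Ce^{-rt}.\tag{5}$$

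By Jensen's inequality, conditions (i) and (iii) of [W, Theorem 2.1] imply (S) with $V(x)=1+\int\rho(x,y)^2\mu(dy)$. So Theorem 4 replaces Wang's coupling condition (ii) by a necessary and sufficient one.

The main idea is to gain integrability first at a very large exponent. There the loss $e^{KV}$ in (S) is harmless, and no two trajectories need to be compared over long times.

## 2. Proof of Theorem 4

We start with known facts. The bound $\eta\le2/Q$ is the dual form of [W, Proposition 2.3]; see also [S].

**Lemma 5.** $Q/2$ is supermultiplicative, and $\|P_t-\mu\|^2_{2\to2}\le\eta(t)\le2/Q(t)$. Hence $\Lambda_{\rm hyp}\le\Lambda_{\rm ent}\le2\lambda_2$, and hypercontractivity is equivalent to $\Lambda_{\rm hyp}>0$.

*Proof.* Suppose $\|P_t\|_{2\to q}\le1$. For $p\ge2$, the inequality $|P_tf|^{p/2}\le P_t|f|^{p/2}$ gives $\|P_t\|_{p\to pq/2}\le1$. This proves supermultiplicativity.

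For bounded $g$, the entropy inequality and Jensen's inequality give
$$\nu(P_tg)\le q^{-1}\mathrm{Ent}(\nu|\mu)+\log\|P_te^g\|_q\le q^{-1}\mathrm{Ent}(\nu|\mu)+\tfrac12\log\mu(e^{2g}).$$
The variational formula for entropy then yields $\eta(t)\le2/q$. For the lower bound on $\eta$, take $\nu=(1+sh)\mu$ with $h$ bounded and centred, and let $s\to0$. ∎

**Step 1: smoothing at large exponents.** Put $m=2/\alpha$ and $b=m(K+1)$. If $\|g\|_m\le1$, then (S) and Markov's inequality give
$$P_{t_0}|g|\le1+e^{KV}\int_1^\infty s^{-2}ds\le e^{(K+1)V}.$$
Apply this to $|f|^{p/m}$ and use Jensen's inequality:
$$P_{t_0}|f|\le e^{bV/p}\,\|f\|_p\qquad\text{for all }p\ge m.\tag{6}$$

**Step 2: (L) implies hyperboundedness.** By Jensen's inequality, $P_{t_*}e^{s\theta V}\le C^se^{s\kappa\theta V}$ for $s\in(0,1]$. Iterating gives, with $C$ independent of $n$,
$$P_{nt_*}e^{\theta V}\le Ce^{\kappa^n\theta V}.\tag{7}$$
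Fix $p\ge\max\{m,4,b/\theta\}$. By (6) and (7),
$$|P_{nt_*+t_0}f|\le Ce^{\kappa^n\theta V}\|f\|_p.$$
Choose $n$ with $2p\kappa^n\theta\le\varepsilon$. Then $P_{nt_*+t_0}:L^p\to L^{2p}$ is bounded.

Interpolate with the $L^1$ contraction. For $1<s\le p$, this operator maps $L^s$ boundedly into $L^{\tilde s}$, where
$$1-\frac1{\tilde s}=\frac{2p-1}{2p-2}\Big(1-\frac1s\Big).$$
Starting at $s=2$, finitely many iterations reach an exponent at least $p$. So for some $u_0$,
$$M:=\|P_{u_0}\|_{2\to p}<\infty.\tag{8}$$

**Step 3: sufficiency in (a).** Let $d_t(x)=\sup_{|h|\le1}|P_th(x)-\mu(h)|$. By (M), $\|d_t\|_2\to0$. For $\|f\|_2\le1$, the function $g=P_{u_0}f$ has $\|g\|_4\le M$. Splitting $g$ at the level $|g|=R$ gives
$$\|(P_t-\mu)g\|_2\le R\|d_t\|_2+M^2/R.$$
Hence $\|P_t-\mu\|_{2\to2}\to0$. By (8), also $\|P_t-\mu\|_{2\to4}\to0$.

We finish with the classical fourth-moment expansion, as in [W, Proposition 2.2]. Choose $t$ with $\|P_t-\mu\|_{2\to4}\le1/2$. Write $f=s+h$ with $s=\mu(f)$, and put $g=P_th$. Since $4|s||g|^3\le2s^2g^2+2g^4$,
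$$\mu\big((s+g)^4\big)\le s^4+8s^2\mu(g^2)+3\mu(g^4)\le(s^2+\|h\|_2^2)^2=\|f\|_2^4.$$

**Step 4: necessity in (a) and (b).** If $m\le q<Q(t)$, then (6) gives
$$P_{t_0+t}e^{\varepsilon V/2}\le e^{bV/q}\|P_te^{\varepsilon V/2}\|_q\le\mu(e^{\varepsilon V})^{1/2}e^{bV/q}.$$
Under hypercontractivity $Q(t)\to\infty$, so (L) follows. Together with Lemma 5, the same bound gives (5) when $Q(t)\ge ce^{rt}$.

Finally, for $|h|\le1$, (6) and interpolation give
$$|P_{t_0+t}h-\mu(h)|\le2e^{bV/m}\|P_t-\mu\|_{2\to2}^{2/m}.$$
This proves (M).

**Step 5: sufficiency in (b).** Suppose (5) holds for $t\ge t_1$. Then (L) holds, so Step 2 applies. Let $h$ be bounded with $\mu(h)=0$ and $\|h\|_2=1$. By (5), (6) and (8),
$$|P_{s+t_0+u}h|\le(P_se^{\theta V})\,\|P_uh\|_p\le C\exp(Ce^{-rs}V)\,e^{-ru/2}\qquad(s\ge t_1,\ u\ge u_0).$$
Fix $t\ge t_1+t_0+u_0$, and put $\delta=e^{-rt}$ and $g=P_th$. At a point $x$, choose
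$$s=\min\{t_1+r^{-1}\log V(x),\ t-t_0-u_0\},\qquad u=t-t_0-s.$$
If the first entry is the minimum, we get $|g|\le C(\delta V)^{1/2}$. Otherwise $\delta V$ is bounded below by a positive constant, and we get $|g|\le Ce^{C\delta V}$. In both cases,
$$|g|\le C_0(\delta V)^{1/2}e^{C_0\delta V}.\tag{9}$$

Set $q=\zeta/\delta$, where $\zeta>0$ is small and $t$ is so large that $q\ge2$. Require $2C_0\zeta\le\varepsilon/4$. Since $(\delta V)^{1/2}\le(2\zeta/\varepsilon)^{1/2}e^{\varepsilon V/(2q)}$, (9) gives
$$\|g\|_q\le C_0(2\zeta/\varepsilon)^{1/2}\mu(e^{\varepsilon V})^{1/2}\le\tfrac14$$
for small $\zeta$. Hence for $s\ge1$,
$$\|1+sg\|_q\le1+s/4\le(1+s^2)^{1/2}.$$

For $0\le s\le1$, put $w=\zeta qs^2=q^2\delta s^2$. By (9),
$$q^2s^2g^2\le C_0^2wVe^{C_0\zeta V},$$
$$(1+s|g|)^q\le e^{C_0\zeta V+C_0\sqrt{wV}}\le e^{C_0\zeta V+\varepsilon V/4+C_0^2w/\varepsilon}.$$
Taylor's formula gives $|1+y|^q\le1+qy+q^2y^2(1+|y|)^q$. Since $\mu(g)=0$,
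$$\mu(|1+sg|^q)\le1+C_1we^{C_1w}\le e^{2C_1w},$$
where $C_1$ does not depend on $\zeta,t,s,h$. If $\zeta\le1/(8C_1)$, then
$$\|1+sg\|_q\le e^{s^2/4}\le(1+s^2)^{1/2}.$$

We have shown $\|P_th\|_q\le\|h\|_2$ and $\|P_t(1+sh)\|_q\le\|1+sh\|_2$ for all $s\ge0$. By homogeneity and density, $Q(t)\ge\zeta e^{rt}$ for large $t$. ∎

## 3. Proof of Theorem 1

Take $V(z)=1+|z|^2$, and let $Z^z$ be the solution starting at $z$.

### 3.1 Estimates that need no stability

Fix any $t_*>0$ and let $\xi_t=\int_0^tS(t-s)\Sigma\,dW_s$. Then $Z^z_t=Y_t+\xi_t$, where
$$Y_t=S(t)z+\int_0^tS(t-s)\Sigma F(Y_s+\xi_s)\,ds.$$
By Gronwall's lemma, for $t\le t_*$,
$$|Z_t^z-\varphi_t(z)|\le G_t:=|\xi_t|+C\int_0^{t_*}|\xi_s|\,ds,\qquad\sup_{t\le t_*}\mathbb Ee^{cG_t^2}<\infty.\tag{10}$$
The moment bound follows from Jensen's inequality, because the $\xi_t$ are centred Gaussian with bounded second moments.

Gronwall's lemma also shows that $Z^z_{t_*}$ is a Lipschitz function of the Gaussian vector $(\xi,\xi_{t_*})\in L^2(0,t_*;\mathbb X)\times\mathbb X$, uniformly in $z$. Gross's Gaussian log-Sobolev inequality [G] and Herbst's argument therefore give, for bounded Lipschitz $f$,
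$$\mathrm{Ent}_{P_{t_*}(z,\cdot)}(f^2)\le CP_{t_*}|\nabla f|^2(z),\qquad P_{t_*}e^f\le\exp\big(P_{t_*}f+C\,\mathrm{Lip}(f)^2\big).\tag{11}$$

Next we use Wang's coupling by change of measure. Let $u$ be the control in (K2) for $z-z'$, and set
$$\bar Z_t=Z_t^{z'}+S(t)(z-z')+\int_0^tS(t-s)\Sigma u_s\,ds.$$
Then $\bar Z_{t_0}=Z_{t_0}^{z'}$. Moreover, $\bar Z$ solves (1) from $z$ with noise $W+\int_0^\cdot\psi\,ds$, where
$$\psi=u+F(Z^{z'})-F(\bar Z),\qquad\int_0^{t_0}|\psi|^2ds\le c_0|z-z'|^2.$$
Girsanov's theorem and the Cauchy–Schwarz inequality yield
$$P_{t_0}(z,A)^2\le e^{c_0|z-z'|^2}P_{t_0}(z',A).\tag{12}$$
If $\mu$ is any invariant probability measure, integrate (12) in $z'$ over a ball of positive $\mu$-measure. This gives the second part of (S) with $\alpha=1/2$.

### 3.2 Condition 3 implies condition 1

Let $0<r<2\lambda_\infty$. Choose $t_*\ge t_0$ with $a(t_*)^2<\kappa:=e^{-rt_*}$. By (10),
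$$V(Z^z_{t_*})\le\kappa V(z)+C(1+G_{t_*}^2),\qquad V(Z_t^z)\le C(V(z)+G_t^2)\quad(t\le t_*).$$
So (L) holds for small $\theta$. Also, for some $\theta'>0$, $P_te^{\theta'V}\le Ce^{\theta V}$ for all $t\le t_*$. With (7), this gives
$$P_te^{\theta'V}\le C\exp(Ce^{-rt}V)\qquad(t\ge0).\tag{13}$$

We use Harris's theorem in the following form [CM, §3]. Suppose a Markov kernel $P$ satisfies $Pw\le w/2+C$ for a finite function $w\ge1$. Suppose also that $\sup_A|P(z,A)-P(z',A)|$ is bounded away from $1$ for $z,z'$ in each sublevel set of $w$. Then $P$ has a unique invariant probability measure $\mu$, $\mu(w)<\infty$, and $P^n(z,\cdot)\to\mu$ in total variation for every $z$.

Take $P=P_{t_*}$ and $w=e^{\theta V}$. The first hypothesis follows from (L). On a bounded set, the exponential factor in (12) is at most some $M\ge2$. Therefore
$$P_{t_0}(z,A)-P_{t_0}(z',A)\le\max_{0\le s\le1}(s-s^2/M)=1-1/M.$$
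This bound persists at time $t_*$, which gives the second hypothesis.

Each $\mu P_t$ is $P_{t_*}$-invariant, hence equals $\mu$. Thus $\mu$ is the unique invariant probability measure, and (S), (M), (L) hold. Theorem 4(a) gives hypercontractivity. Theorem 4(b) and (13) give
$$\Lambda_{\rm hyp}\ge2\min\{\lambda_2,\lambda_\infty\}.\tag{14}$$

### 3.3 The remaining assertions

Condition 1 implies condition 2 by Lemma 5. Now assume condition 2, and choose $t_*$ and $\bar\eta\in(0,1)$ with $\eta(t_*)\le\bar\eta$.

We first prove Gaussian concentration. For bounded $f$,
$$\log\mu(e^{P_{t_*}f})=\sup_\nu\{\nu P_{t_*}(f)-\mathrm{Ent}(\nu|\mu)\}\le\bar\eta^{-1}\log\mu(e^{\bar\eta f}).$$
Let $g$ be bounded and 1-Lipschitz, and set $\Psi(s)=s^{-1}\log\mu(e^{sg})$ for $s>0$. Invariance, (11) and the last display give $\Psi(s)\le Cs+\Psi(\bar\eta s)$. Iterating,
$$\Psi(s)\le \frac{Cs}{1-\bar\eta}+\mu(g).$$
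Hence $\mu(|g-\mu(g)|>R)\le2e^{-cR^2}$ uniformly in $g$. Apply this to $g_n=\min\{|z|,n\}$. These functions have bounded medians and therefore bounded means. Letting $n\to\infty$ gives $\mu(e^{\varepsilon V})<\infty$ for some $\varepsilon>0$. So (S) holds.

By (6), for bounded $g$,
$$P_{t_0}g\le m\log P_{t_0}e^{g/m}\le bV+\log\mu(e^g).$$
That is, $\mathrm{Ent}(P_{t_0}(z,\cdot)|\mu)\le bV(z)$. The entropy inequality now gives
$$\varepsilon\,\mathbb EV(Z^z_{t_0+t})\le b\,\eta(t)V(z)+\log\mu(e^{\varepsilon V}).$$
By (10), $\mathbb E|Z^z_{t_0+t}-\varphi_{t_0+t}(z)|^2$ is bounded in $z$. Letting $|z|\to\infty$, we obtain
$$a(t_0+t)^2\le(b/\varepsilon)\,\eta(t).$$
Thus $0<\Lambda_{\rm ent}\le2\lambda_\infty$, which proves condition 3. Together with (14) and Lemma 5, it also proves (2).

For (3), choose $t_*$ with $\|P_{t_*}\|_{2\to4}=1$. By [W, Proposition 2.3], $\mathrm{Ent}_\mu(P_{t_*}f^2)\le\frac23\mathrm{Ent}_\mu(f^2)$. Hence (11) gives
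$$\mathrm{Ent}_\mu(f^2)=\int\mathrm{Ent}_{P_{t_*}(z,\cdot)}(f^2)\,\mu(dz)+\mathrm{Ent}_\mu(P_{t_*}f^2)\le C\mu(|\nabla f|^2)+\tfrac23\mathrm{Ent}_\mu(f^2).$$
This proves (3). ∎

### 3.4 Examples

**Beyond partial dissipativity.** On $\mathbb R^{2d}$ consider
$$dq=p\,dt,\qquad dp=\big(-\nabla U(q)-\gamma p+f(q,p)\big)dt+\sigma\,dW,$$
with $\gamma>0$ and $\sigma$ invertible. Assume that $\nabla U$ and $f$ are Lipschitz, $f(z)=o(|z|)$, and $q\cdot\nabla U\ge c|q|^2-C$.

For small $\epsilon$, the function $G=H+\epsilon\,q\cdot p+\epsilon\gamma|q|^2/2$ is comparable to $|z|^2$ at infinity. Along the noise-free flow,
$$\dot G=-(\gamma-\epsilon)|p|^2-\epsilon\,q\cdot\nabla U+o(|z|^2)\le C-cG.$$
So $a(t)\to0$, and Theorem 1 applies.

These hypotheses allow $d=1$, $f=0$ and $U''=-1$ on arbitrarily long intervals. Over such an interval the drift $X_0$ is affine, and its matrix has a positive eigenvalue. Take $z-z'$ along the corresponding eigenvector. Then $\langle z-z',X_0(z)-X_0(z')\rangle>0$ for every inner product, and $|z-z'|$ can be arbitrarily large. Partial dissipativity therefore fails.

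**The term $\lambda_\infty$ in (2) is needed.** For $dZ=-(sZ+\tanh Z)dt+\sqrt2\,dW$ on $\mathbb R$ with $s>0$, we have $\lambda_\infty=s$. The invariant density $\varrho\propto e^{-sx^2/2}/\cosh x$ satisfies $\int_x^\infty\varrho\le2\varrho(x)$ for $x\ge0$. Cheeger's inequality gives $\lambda_2\ge1/16$. So for $s<1/16$, the optimal entropy rate is $2s<2\lambda_2$.

## 4. Proof of Theorem 2

Write $z_t$ for the solution of (4) and $\mathcal L$ for its generator. Fix $\theta$ as in (U3).

We use the general ergodic theorem of [CEHR, §3]. It assumes that $H$ has compact sublevel sets, that $e^{-\beta H}$ is integrable for some $\beta>0$, that $\mathfrak L$ spans at every point, and that $P_{t_*}e^{\theta H}\le\kappa'e^{\theta H}+C1_{\mathcal K}$ with $\kappa'<1$ and $\mathcal K$ compact. All of these follow from (U1)–(U3). It gives a unique invariant probability measure $\mu$ with smooth density $\varrho$, such that
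$$\mu(e^{\theta H})<\infty,\qquad|P_tf(z)-\mu(f)|\le Ce^{\theta H(z)-ct}\quad\text{for continuous }|f|\le e^{\theta H}.\tag{15}$$

So (M) and (L) hold with $V=1+H$. It remains to prove the second part of (S). We need a lower bound on $\varrho$ and an upper bound on the transition kernel.

### 4.1 A lower bound on the steady state

**Lemma 6.** $\varrho\ge ce^{-K_1H}$ for some $K_1>0$.

The proof combines momentum reversal with the logarithmic transform familiar from stochastic control.

*Proof.* **Positivity almost everywhere.** We compare with an equilibrium system, in the spirit of [H]. Replace the frictions $\gamma_i$ by $\gamma_iT_i$ and keep the noise. The new diffusion is non-explosive, and its semigroup $P'_t$ preserves the finite measure $e^{-H}dz$. By Girsanov's theorem, $P_t(z,\cdot)$ and $P_t'(z,\cdot)$ are equivalent.

Let $A=\{\varrho=0\}$ and $t\in\mathbb N$. Invariance of $\mu$ gives $P_t(z,A)=0$, and so $P'_t(z,A)=0$, for Lebesgue-a.e. $z\notin A$. Invariance of $e^{-H}dz$ then forces $P'_t(z,A)=1$, and so $P_t(z,A)=1$, for a.e. $z\in A$. But (15) gives $P_t(z,A)\to\mu(A)=0$. Hence $A$ is Lebesgue-null.

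**A differential inequality.** Put $\tilde\varrho(q,p)=\varrho(q,-p)$. The stationary Fokker–Planck equation becomes
$$\mathcal L\tilde\varrho=-\sum_{i\in I}\gamma_i\big(2p_i\partial_{p_i}\tilde\varrho+\tilde\varrho\big).$$
For $\epsilon>0$, the function $w=\log(\tilde\varrho+\epsilon)$ therefore satisfies
$$\mathcal Lw\le\sum_{i\in I}\gamma_i\big(-2p_i\partial_{p_i}w-T_i(\partial_{p_i}w)^2\big)\le\sum_{i\in I}\frac{\gamma_ip_i^2}{T_i}.$$
Also $\mathcal LH=\sum_{i\in I}\gamma_i(T_i-p_i^2)$. Consequently,
$$\mathcal L\big(w+H/T_{\min}\big)\le K_0:=\sum_{i\in I}\gamma_iT_i/T_{\min}.\tag{16}$$

**A hitting time bound.** Choose a closed ball $B$ on which $\tilde\varrho\ge c_B>0$, and let $\tau$ be its hitting time. Since $\varrho>0$ a.e., there is a continuous $g$ with $0\le g\le1_B$ and $\delta:=\mu(g)/2>0$. Put
$$f=1-g+se^{\theta H},\qquad s=\delta/\mu(e^{\theta H}).$$
Then $f\ge0$ and $\mu(f)=1-\delta$. By (15), for a large fixed $t$,
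$$P_tf\le(1-\delta)(1+se^{\theta H}).$$
Outside $B$, the right side equals $(1-\delta)f$, and $f\ge1$. The Markov property gives $\mathbb P_z(\tau>kt)\le\min\{1,(1-\delta)^kf(z)\}$. Summing over $k$ gives $\mathbb E_z\tau\le C(1+H(z))$.

**Conclusion.** The function $w+H/T_{\min}$ is bounded below. Itô's formula, localization and Fatou's lemma turn (16) into
$$\log c_B\le\mathbb E_z\big[(w+H/T_{\min})(z_\tau)\big]\le w(z)+H(z)/T_{\min}+K_0\mathbb E_z\tau.$$
Let $\epsilon\to0$, and use that $H$ is even in $p$. ∎

### 4.2 Hypoelliptic smoothing with controlled constants

Let $H^*=\sup_{t\le1}H(z_t)$. Since $\theta<1/T_{\max}$, we have $\mathcal Le^{\theta H}\le Ce^{\theta H}$. The maximal inequality for nonnegative supermartingales gives
$$\mathbb P_z(H^*>R)\le Ce^{\theta H(z)-\theta R}.\tag{17}$$

**Lemma 7.** $P_1(z,A)\le Ce^{\theta H(z)}|A|^{1/(2N)}$, where $|A|$ is Lebesgue measure.

We follow the Malliavin–Norris proof of Hörmander's theorem [N, §2.3] and track the dependence on $z$.

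We use Norris's lemma [N, Lemma 2.3.2] in the following form. On $[0,1]$, let $dy=\alpha\,dt+v\cdot dW$ and $d\alpha=\beta\,dt+v'\cdot dW$, with adapted coefficients and deterministic initial values. Put $M=\sup_{t\le1}(|\alpha|+|\beta|+|v|+|v'|)$. There is a universal $r>0$ such that, for $m\ge2$ and $0<\epsilon\le1$,
$$\mathbb P\Big(\int_0^1y^2dt<\epsilon^{20},\ \int_0^1(\alpha^2+|v|^2)dt\ge\epsilon\Big)\le C_m(1+\mathbb EM^m)\,\epsilon^{rm}.\tag{18}$$
The constant $C_m$ does not depend on the processes.

*Proof of Lemma 7.* Call a random variable $Y$, depending on $z$, *moderate* if
$$\mathbb E_z|Y|^m\le C_me^{\theta H(z)}\qquad\text{for every }m\ge1\text{ and every }z.$$
Sums and products of moderate variables are moderate, by the Cauchy–Schwarz inequality.

Let $J_t$ solve $\dot J_t=\nabla X_0(z_t)J_t$ with $J_0=\mathrm{Id}$. By (U1),
$$\sup_{t\le1}\big(|z_t|+|J_t|+|J_t^{-1}|\big)\le C\exp\big(C(1+H^*)^\omega\big).$$
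This is moderate by (17), because $\omega<1$. Hence $\sup_{t\le1}|f(z_t)|$ is moderate for every $f\in\mathcal P$.

**Malliavin derivatives.** Equation (4) has a solution on $[0,1]$ for every continuous noise path. Indeed, with $\tilde p_i=p_i-\sqrt{2\gamma_iT_i}\,W_i$, (U1) gives $\frac d{dt}H(q,\tilde p)\le C_W(1+H(q,\tilde p))$. So $z_1$ is a Fréchet-smooth function of the path. Its derivatives are
$$D^i_sz_t=J_tJ_s^{-1}X_i\quad(s\le t),$$
$$D^j_{s'}D^i_sz_1=\int_{s\vee s'}^1J_1J_t^{-1}\nabla^2X_0(z_t)\big(D^j_{s'}z_t,D^i_sz_t\big)\,dt.$$
Their suprema are moderate. By the standard characterization of Gaussian Sobolev spaces [B, Chapter 5], $z_1\in\mathbb D^{2,m}$ for all $m$. Its Malliavin matrix is $\mathcal M=J_1\mathcal CJ_1^{\top}$, where
$$u\cdot\mathcal Cu=\sum_{i\in I}\int_0^1(u\cdot J_t^{-1}X_i)^2dt.$$

**The matrix $\mathcal M^{-1}$ is moderate.** Fix a unit vector $u$; all estimates below are uniform in $u$. For a vector field $Y$ with coefficients in $\mathcal P$, set $y_t^Y=u\cdot J_t^{-1}Y(z_t)$. Its supremum over $[0,1]$ is moderate. Itô's formula gives
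$$dy^Y=y^{Y^0}dt+\sum_{i\in I}y^{[X_i,Y]}dW_i,\qquad Y^0=[X_0,Y]+\tfrac12\sum_{i\in I}[X_i,[X_i,Y]].$$
Define
$$\mathcal W_0=\{X_i:i\in I\},\qquad\mathcal W_{j+1}=\mathcal W_j\cup\{Y^0,[X_i,Y]:Y\in\mathcal W_j,\ i\in I\},$$
and put $\mathcal I_j=\sum_{Y\in\mathcal W_j}\int_0^1(y_t^Y)^2dt$.

The sets $\mathcal W_j$ together span $\mathfrak L$. By (U2), for some $k$ and $M$,
$$1\le|J_t|^2\,|J_t^{-\top}u|^2\le C|J_t|^2(1+|z_t|)^M\sum_{Y\in\mathcal W_k}(y_t^Y)^2.$$
Thus $1/\mathcal I_k$ is moderate. Applying (18) to each $y^Y$ with $Y\in\mathcal W_j$ gives, for every $m$,
$$\mathbb P_z(\mathcal I_j<\epsilon^{20})\le\mathbb P_z\big(\mathcal I_{j+1}<(|\mathcal W_j|+1)\epsilon\big)+C_me^{\theta H(z)}\epsilon^m.$$
By downward induction on $j$, $\mathbb P_z(u\cdot\mathcal Cu<\epsilon)\le C_me^{\theta H(z)}\epsilon^m$ for every $m$.

Take an $\epsilon^2$-net of the unit sphere with at most $C\epsilon^{-4N}$ points. If $\lambda_{\min}(\mathcal C)<\epsilon$ and $|\mathcal C|\le1/\epsilon$, then some net point satisfies $u\cdot\mathcal Cu<3\epsilon$. Since $|\mathcal C|$ is moderate, a union bound shows that $|\mathcal C^{-1}|$ is moderate. So is $|\mathcal M^{-1}|$.

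**Integration by parts.** Set $v_j=\sum_l(\mathcal M^{-1})_{jl}Dz_1^l$. Both $\|v_j\|$ and $\|Dv_j\|$ are moderate, since $D\mathcal M^{-1}=-\mathcal M^{-1}(D\mathcal M)\mathcal M^{-1}$. Let $D^*$ be the Skorokhod integral. For $g\in C_c^\infty$,
$$|\mathbb E_z\partial_jg(z_1)|=|\mathbb E_z[g(z_1)D^*v_j]|\le\|g\|_\infty\big(\mathbb E_z\|v_j\|^2+\mathbb E_z\|Dv_j\|^2\big)^{1/2}\le Ce^{\theta H(z)}\|g\|_\infty.$$
Therefore $z_1$ has a density of bounded variation, with variation at most $Ce^{\theta H(z)}$. The Sobolev inequality gives the same bound for its norm in $L^{2N/(2N-1)}(dz)$. Hölder's inequality finishes the proof. ∎

### 4.3 End of the proof

By Lemma 6, $|A\cap\{H\le R\}|\le Ce^{K_1R}\mu(A)$. Lemma 7 and (17) then give, for every $R\ge0$,
$$P_1(z,A)\le Ce^{\theta H(z)}\Big[\big(e^{K_1R}\mu(A)\big)^{1/(2N)}+e^{-\theta R}\Big].$$
Choose $e^{K_1R}=\mu(A)^{-1/2}$, or let $R\to\infty$ if $\mu(A)=0$. This proves (S) with $\alpha=\min\{1/(4N),\theta/(2K_1)\}$.

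Theorem 4 now gives hypercontractivity, and Lemma 5 gives entropy decay.

If $\nabla^2U$ is bounded, the drift is Lipschitz. The proof of (11) uses only this and the additivity of the noise. So (3) follows exactly as in §3.3. ∎

*Remark.* The proof of (S) used only (U1), (U2) and (15). By Theorem 4, for systems with these three properties, (U3) is also necessary for hypercontractivity.

## 5. Proof of Corollary 3

Let $\mathfrak M$ be the $\mathcal P$-module generated by $\mathfrak L$. By the Jacobi identity, $\mathfrak L$ is closed under brackets. By the Leibniz rule, $\mathfrak M$ is closed under brackets and under $[X_0,\cdot\,]$. Since
$$[\partial_{p_i},X_0]=\partial_{q_i}-\gamma_i\partial_{p_i},$$
$\partial_{p_i}\in\mathfrak M$ implies $\partial_{q_i}\in\mathfrak M$.

**(a)** By (N2), $1+U_v\ge c(1+|x|)^{\ell_p}$ and $1+\Phi_e\ge c(1+|x|)^{\ell_i}$. With (N3), this gives (U1) with $\omega=1-1/\ell_i$.

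For (U2), suppose that all coordinate fields at the vertices of a set $\mathcal D$ lie in $\mathfrak M$. This is true for the set of bath vertices. Let $w$ be the only neighbour of $v\in\mathcal D$ outside $\mathcal D$, and let $e=(v,w)$. Subtracting from $[\partial_{q_v^j},X_0]$ its components at vertices of $\mathcal D$, we find
$$(\partial_j\nabla\Phi_e)(q_w-q_v)\cdot\nabla_{p_w}\in\mathfrak M.$$
Further brackets with the fields $\partial_{q_v^l}$ show that
$$Y_\alpha:=(\partial^\alpha\nabla\Phi_e)(q_w-q_v)\cdot\nabla_{p_w}\in\mathfrak M\qquad(|\alpha|\ge1).$$
By (N3), the entries of $\mathcal G_e^{-1}$ belong to $\mathcal P$. Hence
$$\partial_{p_w^j}=\sum_{1\le|\alpha|\le k}\big(\mathcal G_e^{-1}\partial^\alpha\nabla\Phi_e\big)_j(q_w-q_v)\;Y_\alpha\in\mathfrak M.$$
So $w$ may be added to $\mathcal D$, and (N1) gives (U2).

Conditions (N1) and (N2) are conditions C1, C3, C4 and C5 of [CEHR]. Under them, [CEHR, Theorem 5.1] states that for $\theta\in(0,1/T_{\max})$ there are $t_*,c>0$ with
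$$P_{t_*}e^{\theta H}(z)\le e^{(\theta-c)H(z)}\qquad\text{whenever }H(z)\text{ is large enough}.$$
At bounded energies, use $P_{t_*}e^{\theta H}\le Ce^{\theta H}$. This proves (U3).

**(b)** Condition (U2) is immediate. Put $G=H+\epsilon\,q\cdot p+\frac\epsilon2\sum_i\gamma_iq_i^2$. For small $\epsilon$ and some $c_1>0$,
$$H/2\le G\le C(1+H),\qquad\mathcal LG\le C-2c_1G,\qquad\sum_i\gamma_iT_i(\partial_{p_i}G)^2\le C(1+G).$$
Let $\theta_t=2\theta e^{-c_1(t_*-t)}$ for $t\le t_*$. For small $\theta$, independent of $t_*$, these bounds give
$$(\partial_t+\mathcal L)e^{\theta_tG}\le C\theta_te^{\theta_tG}.$$
Consequently,
$$P_{t_*}e^{\theta H}\le P_{t_*}e^{2\theta G}\le C\exp\big(C\theta e^{-c_1t_*}H\big).$$
For large $t_*$, this is (U3). ∎
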